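# Orbifold generic semipositivity via Wronskians

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Campana–Păun theorem that the orbifold cotangent sheaf of a log canonical pair with pseudo-effective canonical class is generically semipositive. We also prove its version for movable classes and Viehweg's bigness criterion. Earlier proofs rest on positivity theorems for direct images or on degenerate Monge–Ampère equations. We replace these by a Wronskian determinant, Serre vanishing, and the almost-everywhere differentiability of convex functions.

## 1. Introduction

### 1.1. The theorems

We work over $\mathbb C$. Divisors have rational coefficients unless called integral, and $\sim$ denotes $\mathbb Q$-linear equivalence.

Let $(X,\Delta)$ be a projective log canonical pair of dimension $n$. In particular, $X$ is normal and the coefficients of $\Delta$ lie in $[0,1]$. For a log resolution $\rho:X'\to X$, let $\Delta'$ be the strict transform of $\Delta$ plus the reduced exceptional divisor. Log canonicity means that
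$$K_{X'}+\Delta'\ \ge\ \rho^*(K_X+\Delta).\tag{1}$$

An *adapted cover* is a finite Galois cover $\pi:Y\to X$ with $Y$ normal and $\pi^*\Delta$ integral. Outside codimension two, there are local coordinates on $X$ in which $\Delta=a\{x_1=0\}$. The *orbifold cotangent sheaf* $\Omega_\Delta$ is the reflexive sheaf on $Y$ generated there by
$$x_1^{-a}dx_1,\ dx_2,\ \dots,\ dx_n,$$
where $x_1^a$ denotes a local equation of $\pi^*\Delta$. This is the sheaf $\pi^*\Omega^1(X,\Delta)$ of [CP15]. Its determinant is $\pi^*(K_X+\Delta)$.

We consider two kinds of degree for divisors $D$ on $X$:

* **(a)** $\deg D=D\cdot B^{n-1}$, where $B$ is ample.
* **(b)** $\deg D=D\cdot\alpha$, where $X$ is smooth and $\alpha\in N_1(X)_{\mathbb R}$ is *movable*, that is, nonnegative on effective divisors.

For a coherent sheaf $\mathcal A$ on $Y$, put $\deg\mathcal A=\deg(\pi_*c_1(\mathcal A))/\deg\pi$. In case (a), this is a positive multiple of $c_1(\mathcal A)\cdot(\pi^*B)^{n-1}$.

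**Theorem 1.** *Let $(X,\Delta)$ be a projective log canonical pair with $K_X+\Delta$ pseudo-effective. On any adapted cover, and for either kind of degree, every quotient of $\Omega_\Delta^{\otimes m}$, $m\ge1$, has nonnegative degree.*

Case (a) is the main theorem of [CP15] (Theorem 2.1 and Corollary 2.3). Case (b) gives its later strengthening [CP19, Theorem 1.3].

**Theorem 2.** *Let $(X,\Delta)$ be a projective log canonical pair and $L$ a big line bundle on $X$. Suppose that on some adapted cover there is a nonzero map $\pi^*L\to(\Omega_\Delta^{\otimes m})^{**}$ with $m\geq 1$. Then $K_X+\Delta$ is big.*

For $X$ smooth and $\Delta$ reduced with normal crossings, this is [CP15, Theorem 4.1], conjectured by Viehweg. Together with [VZ], it implies his hyperbolicity conjecture.

### 1.2. Earlier proofs

For $\Delta=0$, generic semipositivity goes back to Miyaoka [Mi], who used positive characteristic and bend-and-break. For pairs, the algebraic proofs have three steps.

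1. A destabilizing subsheaf of the orbifold tangent sheaf defines a foliation.
2. Its leaves are algebraic, by Bogomolov–McQuillan [BM] and Bost [Bo].
3. The log canonical class of this foliation is pseudo-effective, which gives a contradiction.

The depth lies in step 3. In [CP15, Theorem 2.11], it is deduced from Campana's orbifold version [Ca, Theorem 4.13] of Viehweg's weak positivity theorem. This requires a "neat" birational model and a correction for multiple fibres. See [CKT] for a detailed account.

The simplest proofs known to me are those of Campana–Păun [CP19] and Schnell [Sc]. The first removes the minimal model program from the proof of Theorem 2. The second also removes orbifolds from that proof when $\Delta$ is reduced. Both still rely on weak positivity for step 3. The analytic approaches use degenerate Monge–Ampère equations [CP16], or Bergman kernels and the Ohsawa–Takegoshi theorem [BP, CaoP].

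### 1.3. What is new

The statements above and the three-step plan are known. The new contribution is an elementary proof of step 3, in the following form. For a saturated subsheaf $\mathcal F\subset T_X$, write $K_{\mathcal F}=-c_1(\mathcal F)$.

**Theorem 3.** *Let $f:X\to Z$ be a surjective morphism with connected fibres from a smooth projective variety to a normal projective variety, with $r=\dim X-\dim Z\ge1$. Let $\mathcal F\subset T_X$ be the saturated subsheaf generically equal to $\ker df$. Let $\Delta$ have simple normal crossing support and coefficients in $[0,1]$, with every component dominating $Z$. If $K_X+\Delta$ is pseudo-effective on the generic fibre, then $K_{\mathcal F}+\Delta$ is pseudo-effective.*

The idea is simplest when $f$ is smooth and $\Delta=0$. If the sections of a line bundle $M$ generate $k$-jets along the fibres, their Wronskians generate a multiple of $M+\frac{k}{r+1}K_{X/Z}$. So one can add a definite amount of $K_{X/Z}$ without losing positivity, and then try to repeat.

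The proof uses no weak positivity, Hodge theory, Kodaira-type vanishing, $L^2$ estimates, Monge–Ampère equations, positive characteristic or minimal models. Neat models and the analysis of multiple fibres also disappear, because the Wronskian produces $K_{\mathcal F}$ itself. To my knowledge this argument is new.

We also prove steps 1 and 2 in full. No result of [CP15] or [CP19] is assumed.

### 1.4. Background used

We use resolution of singularities, generic smoothness, the Frobenius theorem, Serre's theorems on ample line bundles, and openness of ampleness in families. We also use the following standard facts. Slopes are degrees divided by ranks, and they ignore subsets of codimension two.

**(S1)** A nonzero torsion-free sheaf $\mathcal A$ on $X$ or $Y$ has a unique largest subsheaf $\mathcal G$ of maximal slope $\mu_{\max}(\mathcal A)$. It is saturated and semistable, and nonzero subsheaves of $\mathcal A/\mathcal G$ have smaller slope. The least slope of a nonzero torsion-free quotient of $\mathcal A$ is $\mu_{\min}(\mathcal A)=-\mu_{\max}(\mathcal A^*)$.

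**(S2)** Both $\mu_{\max}$ and $\mu_{\min}$ are additive on tensor products modulo torsion.

For degrees of kind (a), see [HL, §1.6 and Theorem 3.1.4]. For kind (b), apply [GKP, §2, Theorem 4.2 and Proposition 4.4] on a resolution of $Y$, whose exceptional divisors have degree zero. That version of (S2) rests on an analytic result of Toma. It is also used in [CP19] and [Sc], and it is not needed for case (a) of Theorem 1.

**(C)** A finite convex function on an open convex subset of $\mathbb R^d$ is locally Lipschitz and differentiable almost everywhere [Ro, Theorems 10.4 and 25.5].

## 2. Proof of Theorem 3

Put $P=K_{\mathcal F}+\Delta$. Let $H$ be the pull-back of a very ample divisor on $Z$, with $H=0$ if $Z$ is a point.

Let $F$ be a general fibre. Then $f$ is smooth along $F$, and $H|_F\sim0$. The local equations of the components of $\Delta$ through any point of $F$ restrict to part of a coordinate system on $F$.

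### 2.1. Wronskians

Fix $k\ge1$, and let $N$ be the number of multi-indices $\nu\in\mathbb N^r$ with $|\nu|\le k$. By symmetry among $\nu_1,\dots,\nu_r$ and $k-|\nu|$,
$$\text{the mean value of each }\nu_i\text{ is }\frac{k}{r+1}.\tag{2}$$

Outside codimension two, $\mathcal F$ is an integrable subbundle. There it is spanned by $\partial/\partial x_1,\dots,\partial/\partial x_r$ in suitable holomorphic coordinates $(x,z)$. For local functions $u_1,\dots,u_N$, set
$$W(u_1,\dots,u_N)=\det\big(\partial_x^\lambda u_j\big)_{|\lambda|\le k,\ 1\le j\le N}.$$
Order the rows by $|\lambda|$. The following rules hold.

* Multiplying all the $u_j$ by $g$ multiplies $W$ by $g^N$. Indeed, by the Leibniz rule, the matrix is multiplied by a triangular matrix with diagonal entries $g$.
* Multiplying one $u_j$ by a function of $z$ multiplies $W$ by that function.
* A change of such coordinates, with Jacobian matrix $J$ along the leaves, multiplies the matrix by a block triangular matrix with diagonal blocks $\operatorname{Sym}^jJ$, $0\le j\le k$. By (2), this multiplies $W$ by $(\det J)^w$, where $w=Nk/(r+1)$. Thus $W\cdot(dx_1\wedge\dots\wedge dx_r)^{\otimes w}$ is an intrinsic section of $wK_{\mathcal F}$.

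The transition functions of $H$ are constant along the leaves. Hence, for an integral divisor $M$, integers $b_j$, and sections $u_j\in H^0(X,M+b_jH)$, Hartogs' theorem gives
$$W(u_1,\dots,u_N)\in H^0\Big(X,\ NM+\Big(\sum_j b_j\Big)H+\frac{Nk}{r+1}K_{\mathcal F}\Big).\tag{3}$$
Its restriction to $F$ is the Wronskian of the $u_j|_F$.

### 2.2. Divisors with a prescribed fixed part on $F$

Fix an effective divisor $E$ on $X$ whose support does not contain $F$.

Call a divisor $G$ on $X$ *admissible* if it is effective, its support does not contain $F$, and $G|_F\ge E|_F$. Its *residual* is $G|_F-E|_F$.

Call a divisor $M$ *$E$-free* if, for every $p\in F$, there is an admissible $G\sim M$ whose residual misses $p$.

Let $\mathcal C_E\subset N^1(X)_{\mathbb R}$ be the closure of the set of classes of $E$-free divisors. It is convex, since rational convex combinations of $E$-free divisors are $E$-free. It is also stable under adding nonnegative multiples of $H$.

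**Lemma 4 (lifting).** *Let $M$ be a divisor with class in $\mathcal C_E$, and let $L$ be ample. Then every effective divisor $R\sim(M+L-E)|_F$ on $F$ is the residual of an admissible $G\sim M+L$.*

*Proof.* By moving a numerically small divisor from $L$ to $M$, we may assume that $M$ is $E$-free. Choose finitely many admissible divisors $G_0,\dots,G_a\sim M$ whose residuals have no common point.

Take $m$ so divisible that $mE$ and $mM$ are integral, $mL$ is very ample, and each $mG_i$ is the divisor of a section $g_i$ of $mM$. Write $g_i|_F=sg_i'$, where $s$ defines $mE|_F$. Let $h_0,\dots,h_b$ be a basis of $H^0(X,mL)$.

The $g_i'$ have no common zero, so $(g',h)$ embeds $F$ in $\mathbb P^a\times\mathbb P^b$. Apply Serre vanishing to the ideal sheaf of this embedding. For large divisible $j$, it shows that $jmR$ is cut out on $F$ by a polynomial $\Phi(g',h)$ of bidegree $(j,j)$.

The section $\Phi(g,h)$ of $jm(M+L)$ restricts to $s^j\Phi(g',h)$ on $F$. Take $G=\frac1{jm}\operatorname{div}\Phi(g,h)$. ∎

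**Lemma 5 (adding $K_{\mathcal F}$).** *Let $x_1,\dots,x_r$ be coordinates on $F$ centred at $p$. Let $\tau>0$ and $c_0,\dots,c_r$ be rational, and let $c$ be the mean of the $c_i$. Suppose that $G_i\sim M+c_iH$, $0\le i\le r$, are admissible divisors whose residuals near $p$ are, respectively,*
$$0,\quad \tau\operatorname{div}(x_1),\quad\dots,\quad\tau\operatorname{div}(x_r).$$
*Then, for every ample $L$, there is an admissible divisor*
$$G\sim M+\frac{\tau}{r+1}K_{\mathcal F}+cH+L$$
*whose residual misses $p$.*

*Proof.* Choose $m$ clearing all denominators, such that $mG_i$ is the divisor of a section $v_i$ of $m(M+c_iH)$. Put $\ell=m\tau$, and write $v_i|_F=sv_i'$, where $s$ defines $mE|_F$. Near $p$, the section $v_0'$ is a unit, and $v_i'$ is a unit times $x_i^\ell$ for $i\ge1$.

Fix an integral divisor $B$ on $X$, ample enough to have sections $h_\gamma$, for $\gamma\in\{0,\dots,\ell-1\}^r$, with
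$$h_\gamma|_F=x^\gamma+\text{terms of higher order at }p.$$

Let $q$ be a large integer and put $k=\ell q$. For $|\nu|\le k$, divide with remainder: $\nu_i=\ell\beta_i+\gamma_i$. Put $\beta_0=q-\beta_1-\dots-\beta_r\ge0$ and
$$u_\nu=h_\gamma\,v_0^{\beta_0}\cdots v_r^{\beta_r}\in H^0\Big(X,\ B+mqM+m\Big(\sum_i\beta_ic_i\Big)H\Big).$$
Then $u_\nu|_F=s^qu_\nu'$, where $u'_\nu$ is regular on $F$. At $p$, it is a nonzero constant times $x^\nu$ plus terms of higher order.

The matrix $(\partial^\lambda u'_\nu(p))$ is therefore triangular with nonzero diagonal. Thus
$$W(u_\nu)|_F=s^{qN}W(u_\nu'),\qquad W(u'_\nu)(p)\ne0 .$$
So $\frac1{mqN}\operatorname{div}W(u_\nu)$ is admissible, and its residual misses $p$. By (3), it is equivalent to
$$M+\frac{\tau}{r+1}K_{\mathcal F}+\Big(\sum_{i=0}^r\frac{\bar\beta_i}{q}\,c_i\Big)H+\frac1{mq}B,$$
where $\bar\beta_i$ is the mean of $\beta_i$ over all $\nu$.

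By (2), $\bar\beta_i/q\to1/(r+1)$ for each $i$ as $q\to\infty$. For large $q$, the required class minus the displayed class is therefore ample. Add an effective divisor in this ample class that misses $p$. ∎

### 2.3. Adding the boundary

Consider the open convex set
$$\mathcal U_E=\{M\in N^1(X)_{\mathbb R}:\ (M-E)|_F\text{ is ample}\}.$$

**Lemma 6.** *If $M\in\mathcal C_E$, and both $M$ and $M+P$ lie in $\mathcal U_E$, then $M+P\in\mathcal C_E$.*

*Proof.* For $M\in\mathcal U_E$, define
$$\varphi(M)=\min\{c\ge0:\ M+cH\in\mathcal C_E\}.$$
This function is convex because $\mathcal C_E$ is convex.

It is also finite. If $M$ is rational, then $M-E$ is $f$-ample over a neighbourhood of $f(F)$. So, for $c\gg0$, a multiple of $M-E+cH$ has no base point on $F$, and $M+cH$ is $E$-free. Finiteness at real classes follows by convexity.

It suffices to show that $\varphi$ is nonincreasing in the direction $P$.

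*Step 1: an averaging inequality.* For each $p\in F$, choose effective integral divisors $D_1,\dots,D_r$ on $X$ whose local equations restrict to coordinates on $F$ at $p$. Take the components of $\Delta$ through $p$, and complete the list with members of one fixed very ample linear system. Let $a_i$ be the coefficient in $\Delta$ for the former, and $0$ for the latter. Put $D_0=0$, $a_0=0$, and
$$\Delta_p=\sum_{i=1}^r a_iD_i,\qquad \xi_{p,i}=\Delta_p-(r+1)a_iD_i\quad(0\le i\le r).$$
Only finitely many numerical classes occur as $p$ varies, and
$$\sum_{i=0}^r\xi_{p,i}=0.\tag{4}$$

We claim that, for $M\in\mathcal U_E$ and small $\delta>0$,
$$\varphi(M+\delta P)\ \le\ \max_{p\in F}\ \frac1{r+1}\sum_{i=0}^r\varphi(M+\delta\xi_{p,i}).\tag{5}$$
Put $\tau=(r+1)\delta$. Here "small" means that $M+\delta P$, $M+\delta\xi_{p,i}$ and $M+\delta\Delta_p-\tau D_i$ lie in $\mathcal U_E$ for all $p$ and $i$. By continuity, we may assume that $M$ and $\delta$ are rational.

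Let $c$ be a rational number greater than the right side of (5), and let $L$ be ample. Fix $p$, and choose rational numbers $c_i\ge\varphi(M+\delta\xi_{p,i})$ with mean $c$. By ampleness, there are effective divisors on $F$,
$$R_i\sim(M+\delta\Delta_p-\tau D_i+L-E)|_F,$$
that miss $p$. Since $a_i\le1$, the divisor
$$\tau(1-a_i)D_i|_F+R_i\ \sim\ (M+\delta\xi_{p,i}+c_iH+L-E)|_F$$
is effective. By Lemma 4, it is the residual of an admissible divisor equivalent to $M+\delta\xi_{p,i}+c_iH+L$. Adding $\tau a_iD_i$ to that divisor gives an admissible
$$G_i\sim(M+\delta\Delta_p+L)+c_iH\quad\text{with residual}\quad\tau D_i|_F+R_i.$$

Lemma 5 now gives an admissible divisor
$$G\sim M+\delta(K_{\mathcal F}+\Delta_p)+cH+2L$$
whose residual misses $p$. Add $\delta(\Delta-\Delta_p)$, which is effective and misses $p$. As $p$ was arbitrary, $M+\delta P+cH+2L$ is $E$-free. Letting $L\to0$ gives $\varphi(M+\delta P)\le c$, which proves (5).

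*Step 2: differentiation.* Suppose that $\varphi$ is differentiable at $M$. By (4), the right side of (5) is $\varphi(M)+o(\delta)$. Hence $d\varphi_M(P)\le0$.

By (C), this holds almost everywhere, and $\varphi$ is locally Lipschitz. By Fubini's theorem, $\varphi$ is nonincreasing in the direction $P$ on almost every line parallel to $P$. By continuity, the same holds on every such line. ∎

### 2.4. Iteration

Let $L$ be any ample divisor on $X$, and put $Q=P+L$. On the generic fibre, $Q$ is equivalent to $K_X+\Delta+L$, which is big there. Hence $Q\sim E+V$, where $E$ is effective and no component of $V$ dominates $Z$.

Choose the general fibre $F$ disjoint from $V$ and not contained in $E$. Then $Q|_F\sim E|_F$. Choose an ample $A$ such that $A+P$ is ample.

We show by induction that **$M_t=A+tQ$ is $tE$-free for every integer $t\ge0$.** This is clear for $t=0$. Assume it for $t$. Both
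$$(M_t-tE)|_F\sim A|_F\qquad\text{and}\qquad(M_t+P-tE)|_F\sim(A+P)|_F$$
are ample. Lemma 6, with $tE$ in place of $E$, gives $M_t+P\in\mathcal C_{tE}$.

Given $p\in F$, choose an effective $R\sim A|_F$ that misses $p$. Then
$$E|_F+R\sim(M_t+P+L-tE)|_F .$$
By Lemma 4, there is an effective $G\sim M_t+P+L=M_{t+1}$ with $G|_F=(t+1)E|_F+R$. This completes the induction.

In particular, $P+L+\frac1tA$ is equivalent to an effective divisor for every $t\geq 1$. Letting $t\to\infty$ and then $L\to0$ proves Theorem 3. ∎

*Sources of the ideas.* Wronskians were used by Arakelov [Ar] to study the relative canonical class of a family of curves. The induction in §2.4 is modelled on Siu's proof of the invariance of plurigenera [Si]. Lemmas 4–6 take the place of his extension theorem.

## 3. Algebraicity of the leaves

The next statement is due to [BM] and [Bo], and to [CP19] for movable classes. We prove it by combining Bost's slope method with the classical Wronskian test for linear independence over constants. This produces the first integrals directly.

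Let $X$ be normal and projective, with a degree of kind (a) or (b).

**Lemma 7.** *Let $\mathcal F\subset T_X$ be a saturated subsheaf of rank $r\geq 1$, closed under the Lie bracket, with $\varepsilon=\mu_{\min}(\mathcal F)>0$. Then $\mathcal F$ is generically $\ker df$ for a dominant rational map $f:X\dashrightarrow\mathbb P^{n-r}$.*

*Proof.* Let $K=\mathbb C(X)$, and let $K_0\subset K$ be the subfield of functions killed by $\mathcal F$. Let $y_1,\dots,y_d$ be a transcendence basis of $K$ over $K_0$.

It suffices to show that $d\le r$. Then $K_0$ contains $n-r$ algebraically independent functions. They define a dominant map $f$ such that $\ker df$ generically contains $\mathcal F$ and has the same rank.

Choose an effective Cartier divisor $A$ with $y_1,\dots,y_d\in H^0(X,A)\subset K$. Let $u_1,\dots,u_R\in H^0(X,mA)$ be the monomials of degree at most $m$ in the $y_i$. They are linearly independent over $K_0$, and $R=\binom{m+d}{d}$.

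Let $\mathcal K_j\subset\mathcal O_X^R$ be the subsheaf of tuples $(c_i)$ such that
$$\sum_i c_i\,e_1\cdots e_l(u_i)=0$$
for all $0\le l<j$ and all rational sections $e_1,\dots,e_l$ of $\mathcal F$. Thus $\mathcal K_0=\mathcal O_X^R$.

*The filtration reaches zero.* Otherwise some nonzero vector $(c_i)\in K^R$ satisfies these relations for all $l$. Choose one with the fewest nonzero entries, and scale one entry to $1$. Applying a rational section $e$ of $\mathcal F$ to the relations shows that $(e(c_i))$ also satisfies them. It has fewer nonzero entries, so it is zero. Thus all $c_i$ lie in $K_0$, and the relation with $l=0$ contradicts linear independence.

*The graded pieces.* For $(c_i)\in\mathcal K_j$, consider the expression $\sum_ic_i\,e_1\cdots e_j(u_i)$. The corresponding expressions of lower order vanish. So it is $K$-multilinear in $e_1,\dots,e_j$ by the Leibniz rule, and symmetric because $\mathcal F$ is closed under brackets. For the same reason, it is multiplied by $g$ when all the $u_i$ are multiplied by $g$. Taking for $g$ a local equation of $mA$, we obtain an embedding
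$$\mathcal K_j/\mathcal K_{j+1}\hookrightarrow(\operatorname{Sym}^j\mathcal F)^*\otimes\mathcal O_X(mA).$$

*Counting.* Let $r_j$ be the rank of $\mathcal K_j/\mathcal K_{j+1}$. Then $\sum r_j=R$ and $r_j\le\binom{j+r-1}{r-1}$. By (S2),
$$0=\deg\mathcal O_X^R\le\sum_jr_j\,(m\deg A-j\varepsilon).$$
Fix a positive integer $C\ge(\deg A)/\varepsilon$. Then $\sum jr_j\le CmR$, so the indices $j>2Cm$ contribute at most $R/2$ to $\sum r_j$. Therefore
$$\binom{m+d}{d}=R\le2\sum_{j\le2Cm}r_j\le2\binom{2Cm+r}{r}.$$
Letting $m\to\infty$ gives $d\le r$. ∎

## 4. Proof of Theorem 1

We follow the plan of [Mi] and [CP15]. Put $\mathcal T=\Omega_\Delta^*$. Torsion sheaves have nonnegative degree, so by (S1) and (S2) it suffices to prove that $\mu_{\max}(\mathcal T)\le0$.

Suppose that $\mu=\mu_{\max}(\mathcal T)>0$, and let $\mathcal G\subset\mathcal T$ be the subsheaf given by (S1). By uniqueness, it is Galois invariant. Since $\mathcal T$ generically equals $\pi^*T_X$, Galois descent for vector spaces gives a saturated $\mathcal F\subset T_X$, of some rank $r\geq1$, with $\mathcal G=\pi^*\mathcal F$ generically. As $\mathcal G$ is saturated, $\mathcal G=\mathcal T\cap\pi^*\mathcal F$ outside codimension two.

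**Local description.** Work near the general point of a prime divisor $D=\{t=0\}$ of $X$, with coefficient $a\in[0,1]$ in $\Delta$. There
$$\mathcal T=\{v\in\pi^*T_X:\ dt(v)\in(t^a)\}.$$
Let $e_1,\dots,e_r$ be a local basis of $\mathcal F$. There are two cases.

* *$\mathcal F$ is tangent to $D$.* Then $e_i(t)\in(t)$ for all $i$, and $\mathcal G=\pi^*\mathcal F$.
* *$\mathcal F$ is transverse to $D$.* We may arrange that $e_1(t)=1$ and $e_i(t)=0$ for $i\ge2$. Then $\mathcal G$ has basis $t^ae_1,e_2,\dots,e_r$.

Let $\Delta^{\rm tr}$ be the part of $\Delta$ supported on transverse components. The description gives $\det\mathcal G=-\pi^*(K_{\mathcal F}+\Delta^{\rm tr})$. Hence
$$\deg(K_{\mathcal F}+\Delta^{\rm tr})<0.\tag{6}$$

**$\mathcal F$ is a foliation.** In both cases $[e_i,e_j](t)\in(t)$, so $[e_i,e_j]$ pulls back to a section of $\mathcal T$. The $\mathcal O_X$-linear bracket map $\mathcal F\otimes\mathcal F\to T_X/\mathcal F$ therefore induces, outside codimension two, a map
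$$\mathcal G\otimes\mathcal G\to\mathcal T/\mathcal G .$$
The source has $\mu_{\min}=2\mu$, while nonzero subsheaves of the target have slope less than $\mu$. So the map vanishes, and $\mathcal F$ is closed under brackets.

**$\mathcal F$ is algebraic.** Let $\mathcal Q$ be a nonzero torsion-free quotient of $\mathcal F$. Outside codimension two, there is a generically surjective map $\mathcal G\to\pi^*\mathcal Q$. Hence $\mathcal Q$ has slope at least $\mu$, and $\mu_{\min}(\mathcal F)>0$. By Lemma 7, $\mathcal F$ is defined by a rational map.

**The contradiction.** Take a log resolution $\rho:X'\to X$ on which this map becomes a morphism. Let $f:X'\to Z$ be its Stein factorization, and let $\mathcal F'$ be the corresponding foliation. Let $\Delta^h$ be the part of $\Delta'$ whose components dominate $Z$.

By (1), $K_{X'}+\Delta'$ is pseudo-effective. So $K_{X'}+\Delta^h$ is pseudo-effective on the generic fibre. By Theorem 3, $K_{\mathcal F'}+\Delta^h$ is pseudo-effective. Pushing forward to $X$ gives
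$$\deg(K_{\mathcal F}+\rho_*\Delta^h)\ge0.$$
By generic smoothness, a divisor dominating $Z$ is generically transverse to the fibres. Thus $\rho_*\Delta^h\le\Delta^{\rm tr}$, which contradicts (6). ∎

## 5. Proof of Theorem 2

We use the threshold argument of Campana and Păun.

Fix a log resolution $\rho:X'\to X$, and let $\pi':Y'\to X'$ be the normalization of $X'$ in $\mathbb C(Y)$. On $Y'$, the given map can have poles only over $\rho$-exceptional divisors. So, for some effective integral $\rho$-exceptional divisor $R$, it gives a nonzero map
$$\pi'^*(\rho^*L-R)\to(\Omega_{\Delta'}^{\otimes m})^{**}.\tag{7}$$

Choose a very ample $A$ on $X$ with $K_X+\Delta+A$ ample, and a general $S\in|\rho^*A|$. Let $t_0\in[0,1)$ be the least nonnegative number for which $K_X+\Delta+t_0A$ is pseudo-effective.

For rational $t\in(t_0,1)$, put $\Delta_t=\Delta'+tS$. The pair $(X',\Delta_t)$ has simple normal crossings, and $K_{X'}+\Delta_t$ is pseudo-effective by (1). Enlarge the cover by adjoining roots of rational functions on $X'$, so that it is adapted to $\Delta_t$ as well. On this cover $\Omega_{\Delta'}\subset\Omega_{\Delta_t}$, so (7) persists with $\Delta_t$ in place of $\Delta'$.

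Let $\alpha$ be any movable class on $X'$. By Theorem 1, every subsheaf of $\Omega_{\Delta_t}$ has degree at most $(K_{X'}+\Delta_t)\cdot\alpha$. This number is nonnegative, so it also bounds the slopes of these subsheaves. By (7) and (S2),
$$(\rho^*L-R)\cdot\alpha\ \le\ m\,\mu_{\max}(\Omega_{\Delta_t})\ \le\ m\,(K_{X'}+\Delta_t)\cdot\alpha .$$

By definition, the movable classes form the dual of the pseudo-effective cone. Letting $t\to t_0$, we conclude that
$$m(K_{X'}+\Delta'+t_0S)+R-\rho^*L$$
is pseudo-effective. Since $\rho^*L$ is big, the divisor $m(K_{X'}+\Delta'+tS)+R$ is big for $t=t_0$, and hence for all nearby $t$.

Push-forward by $\rho$ does not decrease spaces of sections. So $K_X+\Delta+tA$ is big for all rational $t$ near $t_0$. The minimality of $t_0$ forces $t_0=0$, and $K_X+\Delta$ is big. ∎
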